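\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MLPD}{\textup{MLPD}}
\newcommand{\LCPD}{\textup{LCPD}}
\newcommand{\bag}{\operatorname{bag}}

\title{\textbf{Minimum length path decompositions: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph and integers $k,l$, is there a path decomposition of width at most $k$ with at most $l$ bags? Dereniowski, Kubiak and Zwols showed that this problem is solvable in polynomial time for $k\le 3$, and is NP-complete for every fixed $k\ge 4$ and for every fixed $l\ge 2$.

We give a short, self-contained proof of their classification. Its main step shows that, at width $3$, all but six of the nontrivial components with a given nonempty neighborhood can be visited in an order fixed in advance, without adding a bag. For connected graphs this reduces the problem to finding one walk in an explicit digraph of polynomial size.

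Our hardness reduction produces connected graphs already for $k=4$. This settles the case that they left open.
\end{abstract}

\section{Introduction}

Path decompositions go back to the work of Robertson and Seymour on graph minors~\cite{RS}. They are usually judged by their width. Minimizing the width is NP-hard~\cite{ACP}, but for fixed $k$ a decomposition of width at most $k$ can be found in linear time if there is one~\cite{Bod}.

This paper concerns a second criterion, the number of bags, or \emph{length}. Dereniowski, Kubiak and Zwols~\cite{DKZ} proved that a shortest path decomposition of width at most $k$ can be computed in polynomial time if $k\le3$. They also proved that the problem is NP-hard for $k\ge4$, and for $k\ge5$ on connected graphs. Their algorithm rests on a long structural analysis of optimal decompositions, which we replace by a direct rearrangement argument.

Li, Moataz, Nisse and Suchan~\cite{LMNS} studied the same question for tree decompositions. Bodlaender and Nederlof~\cite{BN} solved both versions in time $2^{O(n/\log n)}$ for fixed $k$, by treating isomorphic components as interchangeable. Closest to our method is the work of Dereniowski, Osula and Rz\k{a}\.zewski~\cite{DOR}, who adapted the approach of~\cite{DKZ} to connected pathwidth, where length plays no role. Section~\ref{sec:overview} says what we take from these papers.

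\subsection{Applications}

When the bags are read as consecutive time steps, the width measures a resource and the length measures duration. The problem thus models scheduling jobs whose execution intervals must overlap on a limited number of processors, and searching a graph in few parallel rounds. It also arises in the Partner Units Problem. See~\cite{DKZ} for details.

\subsection{Preliminaries}

Graphs are finite, simple and nonempty, and $n$ is the number of vertices. We identify a component with its vertex set. A \emph{connected set} is a nonempty vertex set inducing a connected subgraph. By $N(K)$ we denote the set of vertices outside $K$ with a neighbor in $K$.

A \emph{path decomposition} of $G=(V,E)$ is a sequence $\cP=(X_1,\dots,X_l)$ of subsets of $V$, called \emph{bags}, such that every edge lies in some bag and the bags containing any given vertex form a nonempty interval. Its \emph{width} is $\max_i|X_i|-1$, its \emph{length} is $l$, and its \emph{size} is $\sum_i|X_i|$. We put $X_0=X_{l+1}=\emptyset$ and call the sets $X_i\cap X_{i+1}$ \emph{adhesions}. For a vertex or a connected set $K$, let $\alpha(K)$ and $\beta(K)$ be the indices of the first and the last bag meeting $K$. We call $\alpha(K)$ the \emph{start} of $K$.

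We use the following standard facts freely.
\begin{itemize}
\item The bags meeting a connected set form an interval. If two consecutive bags meet the set, so does their adhesion.
\item Every clique lies in some bag.
\item Reversing a path decomposition, or \emph{merging} consecutive bags into their union, gives a path decomposition.
\end{itemize}

The problem $\MLPD_k$ is to find a shortest path decomposition of width at most $k$ of a given graph, or to report that none exists. Each bag of a shortest decomposition introduces a new vertex, so there are at most $n$ bags. The problem $\LCPD$ asks, given $G,k,l$, whether $G$ has a path decomposition of width at most $k$ and length at most $l$. It is therefore in NP. We write $\LCPD_k$ when $k$ is fixed.

Let $G^+$ be the connected graph obtained from $G$ by adding a vertex adjacent to all others. The next observation also appears in~\cite{DKZ}.

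\begin{lemma}\label{lem:apex}
$G$ has a path decomposition of width at most $k$ and length at most $l$ if and only if $G^+$ has one of width at most $k+1$ and length at most $l$. Each can be computed from the other in polynomial time.
\end{lemma}
\begin{proof}
In one direction, add the new vertex to every bag. In the other, keep only the bags containing the new vertex and delete it from them. Every vertex and edge of $G$ remains covered, since it forms a clique with the new vertex.
\end{proof}

\subsection{Overview of the results and organization of the paper}\label{sec:overview}

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] For $k\le3$, $\MLPD_k$ is solvable in polynomial time on all graphs.
\item[\textup{(b)}] For every fixed $k\ge4$, $\LCPD_k$ is NP-complete, even on connected graphs.
\item[\textup{(c)}] For every fixed $l\ge2$, $\LCPD$ is NP-complete, even on connected graphs.
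\end{enumerate}
\end{theorem}

This is the classification of~\cite{DKZ}, together with the case of connected graphs and $k=4$. That case is posed there as an open problem, and we know of no earlier solution. Beyond the facts listed above, the proof uses only the NP-completeness of two classical problems.

Section~\ref{sec:hard} proves (b) and (c). The reduction for (b) modifies the clique-counting reduction of~\cite{DKZ}. The new point is that a single vertex can be shared by the cliques of all the item gadgets, which makes the graph connected without raising the width.

Section~\ref{sec:chunk} treats graphs with at most one big component, and contains the main simplification. As in~\cite{DKZ}, the obstacle is a separator with many components, or branches, attached to it. The original proof takes a decomposition that is extremal for a lexicographic potential, sorts branches into six colors, and shows that the intervals of different separators are nested. Its algorithm jumps over these intervals by recursion on the width. Lemma~\ref{lem:sort} makes all of this unnecessary. Its bound on the number of exceptional branches comes from~\cite{DKZ,DOR}, and gathering the remaining branches at the narrowest place is an idea used in~\cite{DOR}, where the transformation adds bags. We gather the branches without adding a bag and put them in a prescribed order. The order removes the need for jumps and recursion, and rearrangements for different separators turn out not to interfere with it.

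Section~\ref{sec:general} proves (a). It follows the outline of~\cite{DKZ}: rule out parallel processing of components, then combine the parts by dynamic programming. A weight count replaces the case analysis in the first step, and two counters replace the type-optimal decompositions and normal forms in the second.

\section{$\MLPD_k$ is NP-hard for $k\ge4$}\label{sec:hard}

By Lemma~\ref{lem:apex}, it suffices to prove Theorem~\ref{thm:main}(b) for $k=4$. We reduce from \textsc{3-Partition}. An instance consists of positive integers $B$ and $w_1,\dots,w_{3m}$ with $B/4<w_i<B/2$ and $\sum_iw_i=mB$. The question is whether the $w_i$ can be divided into $m$ groups, each of sum $B$. This problem is NP-complete even when the numbers are written in unary~\cite[SP15]{GJ}. Note that $B\ge3$. We may assume $m\ge2$.

Build a graph $G$ as follows.
\begin{itemize}
\item Take a vertex $h$ and a path $P=u_0u_1\cdots u_{mB}$. For $1\le j\le m$, let $P_j$ be the subpath from $u_{(j-1)B}$ to $u_{jB}$.
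\item For $0\le j\le m$, add a clique $W_j$ on five vertices. It contains $u_{jB}$, it contains $h$ if $0<j<m$, and its other vertices are new.
\item For each $i$, add on new vertices a chain $F_i$ of $2w_i-1$ cliques, called \emph{links}. The links are alternately edges and triangles, beginning and ending with an edge. Consecutive links share exactly one vertex, and other pairs of links are disjoint. Join $h$ to every vertex of $F_i$.
\end{itemize}
The graph $G$ is connected, and $F_i$ has $w_i$ edge links. Put $l=m+1+\sum_i(2w_i-1)$.

\begin{lemma}
If the instance has a solution, then $G$ has a path decomposition of width $4$ and length $l$.
\end{lemma}
\begin{proof}
List the links of the chains in the $j$th group, chain after chain, each in its natural order. The list has $B$ edge links. Add to the $r$th of them the two ends of the $r$th edge of $P_j$. Add to each triangle the vertex of $P_j$ shared by its two neighbors in the list. Add $h$ to all these sets, and place them between the bags $W_{j-1}$ and $W_j$. Doing so for every $j$ gives $l$ bags of five vertices. They cover all edges, and every vertex occupies an interval.
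\end{proof}

\begin{lemma}
If $G$ has a path decomposition of width at most $4$ and length at most $l$, then the instance has a solution.
\end{lemma}
\begin{proof}
For each $j$ fix a bag containing $W_j$, and hence equal to it. These $m+1$ \emph{walls} divide the other bags into \emph{gaps}. A connected set disjoint from all walls occurs in only one gap. This applies to each $F_i$ and to the interior of each $P_j$, so the edges of $P_j$ occur in only one gap. Each end of $P_j$ occurs in that gap and in exactly one wall, so the gap is bounded by $W_{j-1}$ and $W_j$. Call it the $j$th gap. It follows that the walls appear in the order $W_0,\dots,W_m$ or its reverse.

The vertex $h$ lies in $W_1$ but not in $W_0$ or $W_m$, so it occurs only between these two walls. Every bag between them meets $P$. Thus a bag containing $h$ has at most three vertices from the chains. Each link forms a clique with $h$, and any two links have at least four vertices together. Hence the links need distinct bags, none of them a wall. By the choice of $l$, every bag other than a wall contains $h$ and exactly one link.

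Such a bag has no room for an edge of $P$ if its link is a triangle, and has room for at most one otherwise. So the $j$th gap contains at least $B$ edge links, and the chains $F_i$ in this gap satisfy $\sum w_i\ge B$. Since the total is $mB$, equality holds for every $j$.
\end{proof}

This proves Theorem~\ref{thm:main}(b). We end the section with the case of fixed length.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
It is NP-complete to decide, given a bipartite graph $F=(V,E)$ and a positive integer $r$, whether $F$ contains $K_{r,r}$ as a subgraph (\cite[GT24]{GJ}, \cite{Joh}). Assume $|V|\ge 2r$ and put $k=|V|-r-1$. A pair $(X_1,X_2)$ is a path decomposition of the complement $\overline F$ exactly when $V\setminus X_1$ and $V\setminus X_2$ are disjoint and completely joined in $F$. Its width is at most $k$ exactly when both these sets have at least $r$ vertices. This settles $l=2$. For larger $l$, add $l-2$ disjoint copies of $K_{k+1}$ to $\overline F$. Each copy fills a bag of its own, leaving at most two bags for $\overline F$. Finally, Lemma~\ref{lem:apex} makes the graph connected.
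\end{proof}

\section{$\MLPD_3$ for graphs with at most one big component}\label{sec:chunk}

Call a component \emph{small} if it has at most four vertices, and \emph{big} otherwise. Small components have ten isomorphism types. Adapting a term from~\cite{DKZ}, we call a graph with at most one big component a \emph{chunk graph}. Every connected graph is a chunk graph. This section proves the following theorem. The bounds on the end bags are needed only in Section~\ref{sec:general}.

\begin{theorem}\label{thm:chunk}
Given a chunk graph $G$, an integer $l\ge1$ and $e_1,e_2\in\{2,4\}$, one can find a path decomposition $(X_1,\dots,X_l)$ of $G$ of width at most $3$ with $|X_1|\le e_1$ and $|X_l|\le e_2$, or conclude that none exists, in time polynomial in $n+l$.
\end{theorem}

We first show that it suffices to consider sorted decompositions. We then observe that their prefixes can cover only polynomially many different vertex sets.

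\subsection{Sorted path decompositions}

Divide the connected sets of $G$ into \emph{classes} of three kinds:
\begin{itemize}
\item for each $T\ne\emptyset$, the \emph{$T$-branches}: the connected sets $K$ with $N(K)=T$ and $|K|\ge2$;
\item for each $T\ne\emptyset$, the single vertices with neighborhood $T$, which we call \emph{twins};
\item for each isomorphism type, the components of $G$ of that type.
\end{itemize}
A connected set $K$ is a component of $G-N(K)$, so the members of a class are pairwise disjoint. Number the vertices arbitrarily, once and for all, and order each class by the least vertices of its members. A class is \emph{sorted} in a path decomposition if, after at most six members are omitted, $\alpha$ is nondecreasing along this order.

\begin{lemma}\label{lem:sort}
Let $\cP=(X_1,\dots,X_l)$ be a path decomposition of $G$ of width at most $3$, and let $\emptyset\ne T\subseteq V$. There is a path decomposition $\cP'$ of width at most $3$, with the same length and the same end bags, in which the class of $T$-branches is sorted. Every other class of branches that is sorted in $\cP$ is sorted in $\cP'$.
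\end{lemma}
\begin{proof}
Put $a=\max_{t\in T}\alpha(t)$ and $b=\min_{t\in T}\beta(t)$. A $T$-branch $H$ contains a neighbor of each vertex of $T$, so $\beta(H)\ge a$. If also $\alpha(H)\le a$, then $H$ meets $X_a$. As $X_a$ contains a vertex of $T$, this happens for at most three $T$-branches. Symmetrically, at most three have $\beta(H)\ge b$. Let $H_1,\dots,H_r$ be the remaining $T$-branches, in the order of their class, and let $U$ be their union. If $r=0$, take $\cP'=\cP$. Otherwise $a<b$, the bags $X_a,\dots,X_b$ all contain $T$, and $U$ occurs only strictly between $X_a$ and $X_b$.

\emph{Taking the branches out.}
Say that $H_j$ \emph{owns} a bag if the bag has at least two vertices of $H_j$. Such a bag also contains $T$, and so
\begin{equation}\label{eq:one}
\text{a bag owned by $H_j$ has at most one vertex outside $H_j\cup T$.}
\end{equation}
In particular, no bag has two owners. Call the bags without an owner \emph{free}. They include $X_1,\dots,X_a$ and $X_b,\dots,X_l$. Let $L$ be the set of vertices outside $U$ that lie in no free bag. A vertex of $L$ is not in $T$, so it has no neighbor in $U$. By~\eqref{eq:one}, all its neighbors are in $T$. We may therefore delete it from all of its bags but the first, which changes no start and no end bag.

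Let $\cQ_j$ be the sequence of bags owned by $H_j$, each restricted to $H_j\cup L$. Every edge of $H_j$ lies in one of these bags, and every vertex of $H_j$ lies on such an edge. Hence the concatenation $\cQ_1\cdots\cQ_r$ is a path decomposition of $G[U\cup L]$.

Let $\cR$ be the sequence of free bags with the vertices of $U$ deleted. We claim that $\cR$ is a path decomposition of $G-(U\cup L)$. Only an edge $uv$ lying in an owned bag $X_i$ needs checking. By~\eqref{eq:one} we may assume $u\in T$. Since $v$ lies in some free bag, it lies in the nearest free bag on one side of $X_i$. That bag is among $X_a,\dots,X_b$, so it also contains $u$.

\emph{Putting them back.}
In the part of $\cR$ from $X_a$ to $X_b$, choose two consecutive bags whose intersection $S$ is as small as possible. Then $T\subseteq S$. Form $\cP'$ by inserting $\cQ_1\cdots\cQ_r$ between these two bags, with $S$ added to every inserted bag. Since $N(U\cup L)\subseteq T$, this is a path decomposition of $G$. It has the same length and end bags as $\cP$, and $H_1,\dots,H_r$ start in this order.

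To bound the width, consider an owned bag $X_i$. It contains the intersection of the nearest free bags on its two sides. By the choice of $S$, this intersection has at least $|S|$ vertices outside $U\cup L$. So $X_i$ has at most $4-|S|$ vertices in $U\cup L$, and the corresponding inserted bag has at most four vertices.

\emph{The other classes.}
Let $T'\ne T$ be nonempty. It suffices to show that, for $T'$-branches $K$ and $K'$, the inequality $\alpha(K)\le\alpha(K')$ passes from $\cP$ to $\cP'$. The first $a$ bags are unchanged. So we need only compare \emph{late} $T'$-branches, those that meet none of these bags. A late branch avoids $T$. It also avoids $L$, whose vertices are isolated in $G-T$.

Suppose that a late $T'$-branch $K$ meets some $H_j$. Then $K\subseteq H_j$, and $K\ne H_j$ because $T'\ne T$. As $H_j$ is connected, it contains a vertex of $N(K)=T'$. Every late $T'$-branch has a neighbor of that vertex, and therefore lies in $H_j$.

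Thus a single one of the sequences $\cR,\cQ_1,\dots,\cQ_r$ covers all late $T'$-branches, and it determines the order of their starts in $\cP'$. This sequence comes from a subsequence of $\cP$. The bags of $\cP$ meeting a late branch $K$ form an interval, so $K$ starts at the first bag of the subsequence whose index in $\cP$ is at least $\alpha(K)$. This position is a nondecreasing function of $\alpha(K)$.
\end{proof}

\begin{lemma}\label{lem:all}
If a chunk graph has a path decomposition of width at most $3$, then it has one of width at most $3$, with the same length and the same sizes of end bags, in which every class is sorted.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sort} once for each nonempty $T$. Then relabel the bags by two automorphisms. The first permutes isomorphic small components so that they start in order. The second permutes each class of twins so that its members start in order. Twins have a common neighbor, so the second automorphism maps each component to itself.

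It remains to check that a class of more than six $T$-branches stays sorted. Such a class lies in the big component, which the first automorphism fixes pointwise. Let $K$ be a member, let $u\in K$, and let $v$ be a twin of $u$. Then $v$ has a neighbor in $K$, so $v\in K\cup T$. But each vertex of $T$ has neighbors in the other $T$-branches, and $u$ has none. Hence $v\in K$. The second automorphism therefore maps $K$ to itself and does not change its start.
\end{proof}

\subsection{An algorithm for chunk graphs}

Call a set $A\subseteq V$ \emph{regular} if it can be obtained as follows. Choose $X\subseteq V$ with $|X|\le4$, and group the components of $G-X$ by class. In each group select an initial segment, and then add or remove at most six members of the group. Let $A$ be the union of $X$ and the selected components.

Every component of $G-X$ has its neighborhood in $X$. So in a chunk graph there are at most $15$ groups of branches, $15$ groups of twins and $11$ groups of components of $G$. Each group allows $O(n^7)$ selections. Hence the regular sets can be listed in polynomial time. They include $\emptyset$ and $V$.

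\begin{lemma}\label{lem:regular}
If every class is sorted in a path decomposition $(X_1,\dots,X_l)$ of width at most $3$, then each set $A_i=X_1\cup\dots\cup X_i$ is regular.
\end{lemma}
\begin{proof}
Take $X=X_i$. A component $K$ of $G-X$ occurs on only one side of $X_i$. So it is contained in $A_i$ if $\alpha(K)<i$, and is disjoint from $A_i$ otherwise. In each group, the members with $\alpha(K)<i$ form an initial segment up to six exceptions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chunk}]
We use the usual description of a path decomposition by the sets that its prefixes cover (compare~\cite{Kin,DKZ}). Let $\partial A$ be the set of vertices of $A$ with a neighbor outside $A$. For $A\subseteq A'$ put
\[
\bag(A,A')=\partial A\cup(A'\setminus A).
\]
Build a digraph on the regular sets, with an arc from $A$ to $A'$ whenever $A\subseteq A'$ and $|\bag(A,A')|\le4$. Loops are allowed. Search for a walk $\emptyset=A_0,A_1,\dots,A_l=V$ whose first and last arcs have bags of size at most $e_1$ and $e_2$, respectively. This takes polynomial time: compute in turn the sets reachable in $1,2,\dots,l$ steps.

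The bags along such a walk form the required decomposition. Indeed, a vertex occurs in them from the step at which it enters $A_i$ until the last step at which it or a neighbor enters. So it occupies an interval, and each edge is covered when its later end enters.

Conversely, suppose that a decomposition $(X_1,\dots,X_l)$ as in the theorem exists. By Lemmas~\ref{lem:all} and~\ref{lem:regular}, we may assume that the sets $A_i=X_1\cup\dots\cup X_i$ are regular. A vertex of $\partial A_{i-1}$ occurs before position $i$ and has a neighbor that does not, so it belongs to $X_i$. Thus $\bag(A_{i-1},A_i)\subseteq X_i$, and the sets $A_i$ form a suitable walk.
\end{proof}

\section{$\MLPD_k$ for general graphs, $k\le3$}\label{sec:general}

We now prove Theorem~\ref{thm:main}(a). By Lemma~\ref{lem:apex}, it suffices to treat $k=3$. Call a path decomposition of width at most $3$ \emph{optimal} if it has minimum length among all such decompositions and, subject to this, minimum size. We show that an optimal decomposition can be cut into decompositions of chunk graphs that interact only through their end bags.

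\subsection{Avoiding parallel processing of components}

The \emph{weight} of a sequence of nonempty sets $Y_1,\dots,Y_q$ is $\sum_i(|Y_i|-1)$.

\begin{lemma}\label{lem:merge}
Let $Y_1,\dots,Y_q$ be nonempty sets of size at most $3$ such that consecutive ones intersect, and let $y$ be the weight of the sequence. Then the sequence can be cut into at most $\max\{1,y/2\}$ segments, each with a union of size at most $4$.
\end{lemma}
\begin{proof}
A segment of weight at most $3$ has a union of size at most $4$. So one segment suffices if $y\le3$. If $y\ge4$, cut off the shortest prefix of weight at least $2$. Its weight is $2$ or $3$. By induction we use at most $1+\max\{1,(y-2)/2\}=y/2$ segments in all.
\end{proof}

\begin{lemma}\label{lem:parallel}
Every adhesion of an optimal path decomposition lies within one component.
\end{lemma}
\begin{proof}
Suppose not. Partition $V$ into two unions of components, $Y$ and $Z$, so that some adhesion meets both. Take a maximal run $X_a,\dots,X_b$ of $q\ge2$ bags in which the adhesion of any two consecutive bags meets both $Y$ and $Z$. Write $Y_i=X_i\cap Y$ and $Z_i=X_i\cap Z$.

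By maximality, each of the two adhesions bounding the run lies in $Y$ or in $Z$. We may assume $X_{a-1}\cap X_a\subseteq Y$. If $X_b\cap X_{b+1}\subseteq Z$, replace the run by $Y_a,\dots,Y_b,Z_a,\dots,Z_b$. Otherwise the vertices of $Z_a,\dots,Z_b$ occur only in the run. In that case replace the run by $Y_a,\dots,Y_b$, and append $Z_a,\dots,Z_b$ to the end of the decomposition. Either way we get a path decomposition of the same size with $q$ more bags. We now remove at least $q$ bags while lowering the size, which contradicts optimality.

Both $Y_a,\dots,Y_b$ and $Z_a,\dots,Z_b$ satisfy the hypothesis of Lemma~\ref{lem:merge}. Their weights $y$ and $z$ satisfy $y+z\le2q$.

If one weight is $0$, the corresponding $q$ bags all equal some $\{v\}$. The vertex $v$ is not isolated, since an isolated vertex lies in only one bag of an optimal decomposition. So $v$ also lies in another bag, and these $q$ bags can be deleted.

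If $y,z\ge1$, merge the segments given by Lemma~\ref{lem:merge}. The $2q$ bags become at most $\max\{1,y/2\}+\max\{1,z/2\}$ bags. This bound is $2\le q$ if $y=z=1$, and is at most $(y+z+1)/2<q+1$ otherwise. So at most $q$ of them remain. The size drops because we have merged intersecting bags.
\end{proof}

\subsection{Concatenating path decompositions of chunk graphs}

A \emph{piece} is a path decomposition of width at most $3$ of a chunk graph, in which zero, one or two distinct end bags are \emph{marked}. A marked bag must have at most two vertices. A \emph{plan} for $G$ consists of a partition of the components of $G$ into chunk graphs, and one piece for each of these graphs.

Suppose that a plan has $s$ bags in total, $p_1$ pieces with one mark and $p_2$ pieces with two marks. Its \emph{cost} is $s-p_1/2-p_2$, so that a marked bag counts as half a bag. The plan is \emph{valid} if $p_1=p_2=0$, or if $p_1$ is even and positive.

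\begin{lemma}\label{lem:plan}
A valid plan of cost $l$ can be turned, in polynomial time, into a path decomposition of $G$ of width at most $3$ and length $l$. Conversely, if $G$ has an optimal decomposition of length $l$, then it has a valid plan of cost $l$ with at most $2n$ bags.
\end{lemma}
\begin{proof}
Given a valid plan, pair off the pieces with one mark, and orient each pair so that its marked bags face each other. Put all pieces with two marks between the members of the first pair, and the unmarked pieces after all the pairs. Concatenate, and merge the marked bags that face each other. The length of the result is the cost.

Now take an optimal decomposition. Call a bag $X_i$ a \emph{junction} if its left and right adhesions are nonempty and lie in different components $H$ and $H'$. Then $X_i$ is the last bag meeting $H$ and the first meeting $H'$. If $X_i\cap H$ were a single vertex, that vertex would lie in $X_{i-1}$ and could be deleted from $X_i$, lowering the size. So $|X_i\cap H|\ge2$, and likewise $|X_i\cap H'|\ge2$. Hence $X_i$ consists of two vertices from each.

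Replace every junction by the two bags $X_i\cap H$ and $X_i\cap H'$, and mark both. Then cut the sequence at every empty adhesion. Each resulting segment is a path decomposition of a union of components. By Lemma~\ref{lem:parallel}, and since no junction remains, all adhesions in a segment lie in the same component. Any other component in the segment lies in a single bag, and so is small. Every marked bag is an end bag of its segment. The segments therefore form a plan.

The former junctions join the marked pieces into strings. Each string has a piece with one mark at either end, and pieces with two marks in between. So the plan is valid. Each junction contributed one extra bag and two marks, so the cost is $l$, and there are at most $2l\le2n$ bags.
\end{proof}

\subsection{A dynamic programming algorithm for general graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:plan}, it suffices to find a cheapest valid plan with at most $2n$ bags. If there is none, then $G$ has no path decomposition of width at most $3$.

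Let $G_1,\dots,G_c$ be the big components of $G$. We build a plan one piece at a time, using the big components in this order. Of a partial plan we record only its \emph{profile}: the number $i$ of big components used, the number of small components of each of the ten types used, and the numbers $s,p_1,p_2$. All entries are at most $2n$, so there are polynomially many profiles.

To extend a profile by one piece, choose how many unused small components of each type the piece covers, whether it covers $G_{i+1}$, its length, and its number of marks. There are polynomially many choices. Theorem~\ref{thm:chunk} finds such a piece if one exists. We apply it with $(e_1,e_2)=(4,4)$, $(2,4)$ or $(2,2)$ for zero, one or two marks, requiring length at least $2$ in the last case. Thus all profiles reachable from the zero profile can be computed in polynomial time.

The pieces of a plan are unordered, and isomorphic components are interchangeable. So the reachable profiles that use all components are exactly the profiles of plans with at most $2n$ bags. A profile determines both cost and validity. Choose a cheapest valid one and trace back its pieces.
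\end{proof}

\section{Conclusions and open problems}

The problem $\MLPD_k$ is polynomial for $k\le3$ and NP-hard for $k\ge4$, whether or not the graph is required to be connected. The threshold can be seen in~\eqref{eq:one}. A bag of four vertices that holds a separator vertex and an edge of a branch has no room for an edge elsewhere. A bag of five vertices does, and the reduction of Section~\ref{sec:hard} is built from such bags. We close with two questions.

\begin{itemize}
\item Like the algorithm of~\cite{DKZ}, ours has a running time of very high degree. Can $\MLPD_3$ be solved in, say, cubic time?
\item For tree decompositions, minimizing the number of bags is polynomial at width at most $2$ and NP-hard at width at least $4$~\cite{LMNS}. Is there an analogue of Lemma~\ref{lem:sort} that gives a polynomial algorithm at width $3$?
\end{itemize}

\end{document}
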